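# The $L^\infty$ estimate of Guo, Phong and Tong from one application of the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Guo–Phong–Tong $L^\infty$ estimate for fully nonlinear equations on compact Kähler manifolds. It covers fixed and degenerating background metrics together, under an $L^1(\log L)^p$ bound with any $p>n$. The proof solves one auxiliary Monge–Ampère equation, applies the maximum principle once, and ends with the Cauchy–Schwarz inequality. It uses no iteration, energy estimate, Alexandrov–Bakelman–Pucci (ABP) principle, capacity or envelope.

## 1. Introduction

### The theorem

Let $(X,\omega_X)$ be a compact connected Kähler manifold of dimension $n$. Put $V=\int_X\omega_X^n$, and let $d\mu=\omega_X^n/V$ be the normalized volume. For a Kähler form $\omega$, write
$$V_\omega=\int_X\omega^n,\qquad \omega_\varphi=\omega+i\partial\bar\partial\varphi .$$
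Let $\lambda[\omega_\varphi]$ be the vector of eigenvalues of $\omega_\varphi$ with respect to $\omega_X$.

Let $\Gamma\subset\{\lambda_1+\dots+\lambda_n>0\}$ be a symmetric open cone containing the positive octant. Let $f\in C^1(\Gamma)$ be symmetric and homogeneous of degree one, with
$$f_j:=\frac{\partial f}{\partial\lambda_j}>0,\qquad f_1\cdots f_n\ge\gamma>0\quad\text{on }\Gamma. \tag{1}$$
The last inequality is the structural condition $\det(\partial f(\lambda[h])/\partial h_{ij})\ge\gamma$ of [GPT], written at a diagonal matrix $h$. Finally, put
$$\operatorname{Ent}_p(F)=\int_X e^{nF}|F|^p\,d\mu .$$

**Theorem 1.** *Let $p>n$, and let $\omega$ be a Kähler form with $\omega\le a\,\omega_X$. Suppose that $\varphi\in C^2(X)$ satisfies*
$$f(\lambda[\omega_\varphi])=c\,e^{F},\qquad \lambda[\omega_\varphi]\in\Gamma,\qquad \max_X\varphi=0,$$
*where $c>0$ is a constant. Then $\sup_X|\varphi|\le C$, where $C$ depends only on $(X,\omega_X)$, $a$, $p$, $\gamma$, and upper bounds for $c^n/V_\omega$ and $\operatorname{Ent}_p(F)$.*

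This contains both main theorems of [GPT].

- Their Theorem 1 is the case $\omega=\omega_X$, $c=1$.
- Their Theorem 2 is the case $\omega=\chi+t\omega_X$, with $\chi\ge0$ closed and $t\in(0,1]$. One value of $a$ serves for all $t$. Their constant also depends on a bound for the energy of $\varphi$, which is not needed here.

### Earlier proofs

For the Monge–Ampère equation, the first uniform estimate is due to Yau [Y]. Kołodziej [K] reached $L^1(\log L)^p$ densities by an iteration on capacities. Eyssidieux–Guedj–Zeriahi [EGZ] and Demailly–Pali [DP] extended his method to degenerating backgrounds. Guedj and Lu [GL1] later replaced capacities by quasi-plurisubharmonic envelopes.

Guo, Phong and Tong [GPT], building on [CC] and [WWZ], gave a PDE proof valid for general $f$. They solve an auxiliary equation for each sublevel set and each smoothing parameter, deduce a Trudinger inequality on each sublevel set, and run a De Giorgi iteration. For a fixed background, they bound the energy using a further auxiliary equation and the ABP principle.

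Guo and Phong [GP] then bounded the energy uniformly and without ABP, so the removal of the energy hypothesis is due to them. Liu [L] bypassed the energy estimate by constructing a comparison function, and Qiao [Q] refined the integrability condition. The recent extensions [DZZ] and [M] also use De Giorgi iteration.

The simplest earlier proof for general $f$ that I know is that of Guedj and Lu [GL2]. It has three stages:

1. Moser iteration treats Monge–Ampère equations with $L^q$ densities, $q>n$.
2. Two auxiliary equations extend this to Orlicz densities.
3. The $C^{1,1}$ regularity of envelopes, or a third auxiliary equation, extends it to general $f$.

The first stage involves the Sobolev constant of $\omega$, so degenerating backgrounds require a separate uniform Monge–Ampère estimate.

### What is new

The contribution of this paper is the proof, which compares with the earlier ones as follows. All of them use the integrability of quasi-plurisubharmonic functions.

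| Proof | Auxiliary equations | Passage to $L^\infty$ | Further tools |
|---|---|---|---|
| [GPT], [GP] | a two-parameter family, and more for the energy | De Giorgi iteration | energy estimate (by ABP in [GPT]) |
| [GL1] (Monge–Ampère) | none | differential inequality for a weight built from the distribution function | Bedford–Taylor theory, envelopes |
| [GL2] | two with envelopes, three without | Moser iteration | Sobolev inequality |
| This paper | one | Cauchy–Schwarz | none |

The new idea is to work with a negative power $\rho$ of $\varphi-b$, where the constant $b$ lies below $\min\varphi$. The intermediate value theorem lets us choose $b$ so that $\int e^{\alpha\rho}d\mu=3$, for a fixed small $\alpha$. This choice replaces the energy estimate.

One comparison then bounds $\int e^{2\alpha\rho}d\mu$, so the set $\{\rho\ge1\}$ has a definite volume. On this set $\varphi$ is already within a bounded distance of its minimum, so there is nothing to iterate.

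The other ideas are borrowed:

- Comparison with an auxiliary Monge–Ampère equation comes from [CC] and [GPT].
- Reparametrizing the solution appears in [GL1].
- Composing an auxiliary potential with a bounded convex function appears in [GL2], as does the reduction of $f$ to a determinant inequality.
- Concluding from a volume bound near the minimum and an $L^1$ bound follows Błocki [B]; see also [S].

## 2. Standard facts

Besides Green's formula, we use two classical theorems. Both are also used in [GPT].

**Yau's existence theorem** [Y]. *If $\omega$ is Kähler and $G>0$ is smooth with $\int_X G\,d\mu=1$, then there is a smooth $\psi$ with $\omega_\psi>0$ and $\omega_\psi^n=V_\omega\,G\,d\mu$.*

Only existence is used. We apply the theorem to a density about which we know only the integral, and we use no $L^\infty$ bound for $\psi$.

**The $\alpha$-invariant estimate** (Hörmander, Tian [T]). *There are $\alpha,C_0>0$, depending only on $(X,\omega_X)$ and $a$, such that*
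$$\int_X e^{2\alpha(\max\psi-\psi)}\,d\mu\le C_0 \tag{2}$$
*for every smooth $\psi$ with $a\omega_X+i\partial\bar\partial\psi\ge0$.*

In particular, (2) holds whenever $\omega\le a\omega_X$ and $\omega_\psi>0$. Decreasing $\alpha$, we assume that $e^\alpha\le2$.

We also need an elementary inequality. Write $\log_+=\max(\log,0)$. For $x,s>0$ and $p\ge1$,
$$x\,s^p\le (2p/\alpha)^p\big(x(\log_+x)^p+e^{\alpha s}\big). \tag{3}$$
Indeed, if $x\ge e^{\alpha s/2}$, then $s\le(2/\alpha)\log x$. Otherwise, multiply $x<e^{\alpha s/2}$ by $s^p\le(2p/\alpha)^pe^{\alpha s/2}$.

## 3. The main estimate

**Proposition 2.** *Let $p>n$, and let $\omega\le a\omega_X$ be a Kähler form. Let $g>0$ be continuous, with $\int_X g(\log_+g)^p\,d\mu\le K$. Suppose that $\varphi\in C^2(X)$ satisfies $\varphi\le0$ and*
$$\omega_\varphi^n\le V_\omega\,g\,d\mu\quad\text{at every point where }\omega_\varphi>0. \tag{4}$$
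*Then, with $\Lambda=(2p/\alpha)(K+4)^{1/p}$,*
$$\sup_X|\varphi|\le \frac{n}{p-n}\,\Lambda^{p/n}+C_0\,e^{2\alpha\Lambda}\int_X|\varphi|\,d\mu .$$

*Proof.* Since $p>n$, the function
$$H(s)=\int_s^\infty(\Lambda/\tau)^{p/n}\,d\tau=\frac{n}{p-n}\,\Lambda^{p/n}\,s^{-(p-n)/n}$$
is a convex decreasing bijection of $(0,\infty)$ onto itself.

**Step 1: choice of $\rho$.** For $b<\min\varphi$, define a continuous function $\rho_b>0$ by
$$\varphi=b+H(\rho_b).$$
Thus $\rho_b$ is a fixed multiple of $(\varphi-b)^{-n/(p-n)}$. The integral $\int_X e^{\alpha\rho_b}d\mu$ is continuous in $b$, and tends to $1$ as $b\to-\infty$.

It tends to $+\infty$ as $b\uparrow\min\varphi$, by monotone convergence. Indeed, let $x_0$ be a minimum point of $\varphi$. Since $\varphi$ is Lipschitz, $\alpha\rho_b$ increases to a function that is at least $\varepsilon\operatorname{dist}(\cdot,x_0)^{-n/(p-n)}$ for some $\varepsilon>0$. The exponential of this function is not integrable. The value of $\varepsilon$ plays no further role.

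We can therefore fix $b<\min\varphi$ so that $\rho=\rho_b$ satisfies
$$\int_X e^{\alpha\rho}\,d\mu=3. \tag{5}$$

**Step 2: comparison.** By (3) and (5),
$$\int_X (\rho/\Lambda)^p\,g\,d\mu\le\frac{K+3}{K+4}<1 .$$
Hence there is a smooth function $G\ge(\rho/\Lambda)^p g$ with $\int_X G\,d\mu=1$: approximate $(\rho/\Lambda)^pg$ uniformly from above, then add a constant. By Yau's theorem there is a smooth $\psi$ with
$$\omega_\psi>0,\qquad \omega_\psi^n=V_\omega\,G\,d\mu,\qquad \max_X\psi=-\Lambda .$$
We claim that
$$\rho\le-\psi\quad\text{on }X. \tag{6}$$

Let $x$ be a minimum point of
$$H(\rho)-H(-\psi)=\varphi-b-H(-\psi),$$
and put
$$\theta=-H'(-\psi(x))=\Big(\frac{\Lambda}{-\psi(x)}\Big)^{p/n}\in(0,1].$$
Since $H$ is convex, at $x$ we have $i\partial\bar\partial\varphi\ge i\partial\bar\partial\big(H(-\psi)\big)\ge\theta\,i\partial\bar\partial\psi$. Therefore
$$\omega_\varphi\ge(1-\theta)\,\omega+\theta\,\omega_\psi\ge\theta\,\omega_\psi>0\quad\text{at }x.$$
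Taking determinants and using (4), we obtain
$$g\ge\theta^nG\ge\Big(\frac{\rho}{-\psi}\Big)^p g\quad\text{at }x.$$
So $\rho(x)\le-\psi(x)$. As $H$ is decreasing, $H(\rho)-H(-\psi)$ is nonnegative at its minimum point, hence everywhere. This proves (6).

**Step 3: Cauchy–Schwarz.** By (6) and (2),
$$\int_Xe^{2\alpha\rho}\,d\mu\le M:=C_0\,e^{2\alpha\Lambda}.$$
Let $E=\{\rho\ge1\}$. Outside $E$ we have $e^{\alpha\rho}\le2$, so (5) gives
$$3\le2+\int_Ee^{\alpha\rho}\,d\mu\le2+\sqrt{M\,\mu(E)} .$$
Thus $\mu(E)\ge1/M$.

On $E$ we have $\varphi\le b+H(1)<\min\varphi+H(1)$. Since $\varphi\le0$, this says that $\sup_X|\varphi|<H(1)+|\varphi|$ on $E$. Averaging over $E$ gives
$$\sup_X|\varphi|\le H(1)+M\int_X|\varphi|\,d\mu . \qquad\blacksquare$$

## 4. Proof of Theorem 1

We check the hypotheses of Proposition 2 and bound $\int_X|\varphi|\,d\mu$.

*The determinant inequality.* At a point where $\omega_\varphi>0$, Euler's identity, the arithmetic–geometric mean inequality and (1) give
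$$c\,e^F=f(\lambda)=\sum_j\lambda_jf_j(\lambda)\ge n\,(\gamma\,\lambda_1\cdots\lambda_n)^{1/n}.$$
Since $\omega_\varphi^n=\lambda_1\cdots\lambda_n\,V\,d\mu$, condition (4) holds with
$$g=\kappa\,e^{nF},\qquad \kappa=\frac{V}{n^n\gamma}\cdot\frac{c^n}{V_\omega}.$$
The function $g$ is positive. It is continuous by the equation, because $\varphi\in C^2$.

*The entropy bound.* We have $\log_+g\le(n+\log_+\kappa)\max(1,|F|)$. Hence
$$\int_Xg(\log_+g)^p\,d\mu\le K:=\kappa\,(n+\log_+\kappa)^p\big(e^n+\operatorname{Ent}_p(F)\big).$$

*The $L^1$ bound.* Let $\Delta=\operatorname{tr}_{\omega_X}i\partial\bar\partial$. Since $\sum_j\lambda_j>0$ on $\Gamma$ and $\omega\le a\omega_X$, we have $\Delta\varphi\ge-na$. Let $\mathcal G$ be the Green function of $\Delta$, with a constant added so that $\mathcal G\ge0$. At a maximum point $y$ of $\varphi$, Green's formula gives
$$0=\varphi(y)=\int_X\varphi\,d\mu-\int_X\mathcal G(y,\cdot)\,\Delta\varphi\,d\mu\le-\int_X|\varphi|\,d\mu+na\,C_X,$$
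where $C_X=\int_X\mathcal G(y,\cdot)\,d\mu$ depends only on $(X,\omega_X)$.

Proposition 2 now yields
$$\sup_X|\varphi|\le\frac{n}{p-n}\,\Lambda^{p/n}+na\,C_XC_0\,e^{2\alpha\Lambda},\qquad \Lambda=\frac{2p}{\alpha}(K+4)^{1/p}.$$
The right side is increasing in $c^n/V_\omega$ and $\operatorname{Ent}_p(F)$, and otherwise depends only on $(X,\omega_X)$, $a$, $p$ and $\gamma$. $\blacksquare$

## 5. Complements

These remarks are not needed for Theorem 1.

**The Monge–Ampère equation.** If $\omega_\varphi>0$, $\omega_\varphi^n=V_\omega\,g\,d\mu$ and $\max\varphi=0$, then Proposition 2 applies directly. Moreover, (2) and Jensen's inequality give $\int_X|\varphi|\,d\mu\le(2\alpha)^{-1}\log C_0$. This gives the a priori estimate of [K], [EGZ] and [DP] for $L^1(\log L)^p$ densities, with a constant depending only on $n,p,K,\alpha,C_0$.

**More general operators.** Homogeneity and (1) were used only to show that $f(\lambda)\ge\delta(\lambda_1\cdots\lambda_n)^{1/n}$ on the positive octant, for some $\delta>0$. Theorem 1 therefore holds for every continuous symmetric $f$ with this property, with $C$ depending on $\delta$ in place of $\gamma$. This includes the variant mentioned in [GPT], where homogeneity is replaced by $\sum_j\lambda_jf_j\le A f$ for a constant $A>0$.

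**More general weights.** The same proof reaches Kołodziej's Orlicz condition. Let $h:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing, with $\int_0^\infty h^{-1/n}<\infty$. In Proposition 2, replace the entropy hypothesis by
$$\int_X g\,h(\log_+g)\,d\mu\le K.$$
Define $w:(0,\infty)\to(0,\infty)$ by
$$w(s)^{-1/n}=s^{-2}+\frac2s\int_{s/2}^s h(\alpha\tau/2)^{-1/n}\,d\tau .$$
Then $w$ is $C^1$, strictly increasing and unbounded, and $w^{-1/n}$ is integrable at infinity. Also $w(s)\le\min\{s^{2n},h(\alpha s/2)\}$, so the two cases used for (3) give
$$x\,w(s)\le x\,h(\log_+x)+(4n/\alpha)^{2n}e^{\alpha s}.$$
Choose $\Lambda$ with $w(\Lambda)>K+3(4n/\alpha)^{2n}$, and put
$$H(s)=\int_s^\infty\big(w(\Lambda)/w(\tau)\big)^{1/n}\,d\tau .$$
This is again a convex decreasing $C^2$ bijection of $(0,\infty)$, and $H(s)\ge w(\Lambda)^{1/n}/s$.

Step 1 applies because $\rho_b\ge w(\Lambda)^{1/n}/(\varphi-b)$. In Step 2, take $G\ge g\,w(\rho)/w(\Lambda)$. The comparison gives $w(\rho)\le w(-\psi)$ at $x$, and (6) follows. Step 3 is unchanged, and gives
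$$\sup_X|\varphi|\le H(1)+C_0e^{2\alpha\Lambda}\int_X|\varphi|\,d\mu .$$
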